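\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A short proof of the unified half-integral Erd\H{o}s-P\'osa theorem]{A short proof of the unified half-integral Erd\H{o}s-P\'osa theorem for cycles in group-labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
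Gollin, Hendrey, Kawarabayashi, Kwon, and Oum proved a half-integral Erd\H{o}s-P\'osa theorem for the cycles whose values avoid boundedly many elements in each of boundedly many abelian groups. We give a short proof of their theorem. It uses just one property of the set of forbidden values: chains of intersections of its translates have bounded length. This yields a single rank function, which replaces the coordinate-by-coordinate analysis of the original proof. The theorem then holds for every forbidden set with this property.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and P\'osa~\cite{EP} showed that a graph without $k$ disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices. For odd cycles no bound in terms of $k$ is possible, by an example of Lov\'asz and Schrijver (see~\cite{Thomassen}). Reed~\cite{Reed} found that a bound exists if one asks only for a \emph{half-integral packing}, that is, a set of cycles using each vertex at most twice. His theorem was extended by Kakimura and Kawarabayashi~\cite{KK} to odd cycles through prescribed vertices, by Huynh, Joos, and Wollan~\cite{HJW} to cycles that are non-zero in two directed group labellings, and by Thomas and Yoo~\cite{TY} to cycles that are non-zero in one undirected labelling.

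Let $\Gamma$ be an abelian group. A \emph{$\Gamma$-labelling} of a graph $G$ is a map $\gamma\colon E(G)\to\Gamma$, and the \emph{value} of a subgraph $H$ is $\gamma(H):=\sum_{e\in E(H)}\gamma(e)$. A \emph{hitting set} for a set of cycles is a vertex set meeting each of them. The following theorem covers constraints on the length, on the residue of the length, and on the number of visits to prescribed sets, as well as any bounded combination of these.

\begin{theorem}[Gollin, Hendrey, Kawarabayashi, Kwon, and Oum~\cite{GHKKO}]\label{thm:main}
For all positive integers $m$ and $\omega$ there is a function $f_{m,\omega}\colon\mathbb N\to\mathbb N$ for which the following holds. Suppose that, for each $i\in[m]$, we are given an abelian group $\Gamma_i$, a set $\Omega_i\subseteq\Gamma_i$ with $\abs{\Omega_i}\le\omega$, and a $\Gamma_i$-labelling $\gamma_i$ of a graph $G$. Let $\mathcal O$ consist of the cycles $O$ of $G$ with $\gamma_i(O)\notin\Omega_i$ for every $i\in[m]$. Then, for every $k$, either $\mathcal O$ includes a half-integral packing of $k$ cycles, or $\mathcal O$ has a hitting set of size at most $f_{m,\omega}(k)$.
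\end{theorem}

Gollin, Hendrey, Kwon, Oum, and Yoo~\cite{GHKOY} later refined this by describing the obstructions to disjoint packings. We know of no earlier proof of Theorem~\ref{thm:main} that is simpler than the original one.

We obtain a short proof by forgetting the individual groups. Let $F$ be a subset of an abelian group $\Gamma$. Call a subset of $\Gamma$ \emph{closed} if it is an intersection of translates of $F$, where $\Gamma$ counts as the empty intersection. The \emph{height} of $F$ is the supremum of the integers $r$ for which there are closed sets $C_0\supsetneq C_1\supsetneq\dots\supsetneq C_r$.

\begin{theorem}\label{thm:height}
For every positive integer $N$ there is a function $f_N\colon\mathbb N\to\mathbb N$ for which the following holds. Let $F$ be a subset of height at most $N$ of an abelian group $\Gamma$, and let $\gamma$ be a $\Gamma$-labelling of a graph $G$. Then, for every $k$, the cycles of $G$ with value outside $F$ either include a half-integral packing of $k$ cycles or have a hitting set of size at most $f_N(k)$.
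\end{theorem}

The forbidden values in Theorem~\ref{thm:main} form a set of height at most $(\omega+1)^m$ in $\prod_i\Gamma_i$ (Lemma~\ref{lem:product}), so Theorem~\ref{thm:height} implies Theorem~\ref{thm:main}. Some hypothesis on $F$ is needed: Gorsky, Hendrey, and Huynh~\cite{GHH} showed that the conclusion fails for cycles of prime length.

Apart from textbook facts, we use two results without proof: the tangle version of the grid theorem, and Wollan's theorem on non-zero $A$-paths. Both are also quoted without proof in~\cite{GHKKO}. No lemma of~\cite{GHKKO} is assumed.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:discussion} outlines the argument and compares it with the original one. Sections~\ref{sec:tangle} and~\ref{sec:closed} supply a tangle and the algebraic lemmas. In Section~\ref{sec:linkages} we prove a duality theorem for linkages. Sections~\ref{sec:clean} and~\ref{sec:cycles} show how to complete linkages to cycles inside a wall. We finish the proof in Section~\ref{sec:main} and close with some remarks in Section~\ref{sec:conclusion}.

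\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, \emph{disjoint} means vertex-disjoint, and $[n]:=\{1,\dots,n\}$. For vertex sets $A$ and $B$, an \emph{$(A,B)$-path} is a possibly trivial path that meets $A$ exactly in its first vertex and $B$ exactly in its last. An \emph{$A$-path} is a non-trivial path that meets $A$ exactly in its two ends. A \emph{$3$-fan} from a vertex $v\notin A$ to $A$ consists of three $(\{v\},A)$-paths that pairwise share only $v$. For the theorems of Menger and Tur\'an, see~\cite{Diestel}.

\subsection{Walls}

The \emph{elementary wall of order $n$} is obtained as follows. On the vertex set $[2n]\times[n]$, take all edges $(x,y)(x+1,y)$ and those edges $(x,y)(x,y+1)$ for which $x+y$ is odd, and then delete the two vertices of degree~$1$. Its $j$-th \emph{row} is the path induced by the vertices with $y=j$, and its $i$-th \emph{column} is the path induced by those with $x\in\{2i-1,2i\}$. We number rows from the top and columns from the left. A \emph{wall of order $n$} is a subdivision of this graph. Its \emph{nails}, \emph{segments}, and \emph{bricks} correspond to the vertices, edges, and $6$-cycles of the elementary wall.

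Choose at least five consecutive rows and at least five consecutive columns of a wall, none of them first or last. The nails lying in both a chosen row and a chosen column, together with the segments between them, form a \emph{rectangle} $U$, which inherits rows and columns. A \emph{square of order $w$} is a rectangle with $w$ rows and $w$ columns. Dropping the first and last row and column of $U$ gives its \emph{interior} $U^\circ$. The \emph{pegs} of $U$ are the top ends of its columns, so a column of the wall, followed downwards, enters $U$ at a peg. The first and last peg are the \emph{corners} of $U$, and $R(U)$ denotes the subpath of the top row between them.

\begin{remark}\label{rem:wall}
Let $U$ be a rectangle.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No two pegs are adjacent in $U$, and deleting all pegs leaves $U$ connected.
\item If $v$ is a nail of $U^\circ$ and $S$ is a set of at most two vertices other than $v$, then $U-S$ contains a path from $v$ to every column of $U$ that avoids $S$.
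\end{enumerate}
\end{remark}

For (a), note that the nails of the top row alternate between pegs and nails with a segment leading down. For (b), recall that $U$ is, apart from two pendant segments, a subdivision of a $3$-connected graph, and that the nails of $U^\circ$ are branch vertices. Hence $U-S$ joins $v$ to a row that meets $U^\circ$ and avoids $S$, and this row meets every column.

\subsection{Separations and tangles}

A \emph{separation} of $G$ is a pair $(A,B)$ of vertex sets with $G[A]\cup G[B]=G$, and its \emph{order} is $\abs{A\cap B}$. A \emph{tangle of order $t$} is a set $\cT$ of separations of order less than $t$ such that
\begin{enumerate}[label=(T\arabic*)]
\item $(A,B)\in\cT$ or $(B,A)\in\cT$ for every separation $(A,B)$ of order less than $t$, and
\item $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ whenever $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\cT$.
\end{enumerate}

\begin{theorem}[Robertson, Seymour, and Thomas~{\cite[(2.3)]{RST}}]\label{thm:wall}
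For every $n\ge3$ there is an integer $h(n)\ge n$ with the following property. If $\cT$ is a tangle of order $h(n)$ in a graph $G$, then $G$ contains a wall of order $n$ such that $\cT$ contains every separation $(A,B)$ of order less than $n$ for which $G[B]$ contains a row of the wall.
\end{theorem}

\subsection{Group-labelled graphs}

All groups are abelian. A subgraph is \emph{zero} or \emph{non-zero} according to its value. To work \emph{modulo} a subgroup $\Lambda$ is to compose the labelling with the quotient map $\Gamma\to\Gamma/\Lambda$.

\begin{theorem}[Wollan~\cite{Wollan}]\label{thm:wollan}
Let $G$ be a graph labelled by an abelian group, let $A\subseteq V(G)$, and let $s$ be a positive integer. Then $G$ has $s$ disjoint non-zero $A$-paths, or some set of at most $50s^4$ vertices meets all non-zero $A$-paths.
\end{theorem}

\section{Discussion}\label{sec:discussion}

\subsection{Outline of the proof}

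Each set $S\subseteq\Gamma$ determines the closed set $S^*$ of all $y$ with $y+S\subseteq F$. Think of $S$ as the set of corrections that we are able to make to the value of a cycle; then $S^*$ is the set of values that cannot be repaired. A new, independent correction $g$ makes $S^*$ smaller unless $S^*$ is invariant under adding $g$. As $S^*$ can shrink at most $N$ times, we soon reach a subgroup that contains all further corrections.

We use this principle for two kinds of corrections. Detours inside a wall lead to a large square that is zero modulo a subgroup, and in which every smaller square of a given order can repair the same values. Paths attached to a rectangle lead either to $k$ disjoint sets of paths that can be completed to the desired cycles, or to a small vertex set after whose deletion all attached paths have values in a subgroup contained in $F$.

It remains to exclude that the second outcome occurs for many disjoint rectangles at once. Delete the small vertex sets and take a surviving cycle with value outside $F$. Its value is generated by the values of paths that each meet at most three rectangles, and $N$ of these already generate an element outside $F$. Some rectangle is missed by all $N$ paths, so their values lie in the subgroup belonging to that rectangle, a contradiction.

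\subsection{Relation to earlier work}

The overall plan of finding a wall, cleaning it, attaching paths by Theorem~\ref{thm:wollan}, and joining them up is that of~\cite{GHKKO}. Four elementary devices also come from there, with lemma numbers referring to its first arXiv version. They are the identity in Lemma~\ref{lem:tripod} (their Lemmas~4.2 and~8.4), the exchange argument in Lemma~\ref{lem:reroute} (their Lemma~6.2; see also~\cite{HJW}), the relabelling in Lemma~\ref{lem:clean} (their Lemma~2.10), and the joining of paths in Lemma~\ref{lem:cycles} (their Lemma~8.2). Lemma~\ref{lem:tangle} is a standard type of argument; compare~\cite{RRST,HJW}. Bounded height is a form of the chain condition of Pillay and Srour~\cite{PS}, and Lemma~\ref{lem:product} is a dimension argument of the kind used for skew set-pair inequalities, as in~\cite{Alon}.

The simplification has two sources. First, the rank function replaces the uses in~\cite{GHKKO} of Ramsey's theorem, of the theorem of Crittenden and Vanden Eynden~\cite{CV} on arithmetic progressions, and of Thomassen's theorem~\cite{Thomassen} on walls. It also replaces the lemmas on sums in product groups and the nested induction over sets of coordinates. Second, we apply the exchange argument to arbitrary connected subgraphs, and in particular to whole rectangles. This removes the analysis of how a path crosses the corridors of a wall (their Lemmas~6.3 and~6.4), and the paths never have to be moved from one subwall to the next.

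\section{Hitting sets and tangles}\label{sec:tangle}

Suppose that some cycles of a graph $G$ are declared \emph{allowable}. For a subgraph $H$, let $\nu(H)$ be the maximum size of a half-integral packing of allowable cycles in $H$, and let $\tau(H)$ be the minimum size of a hitting set for the allowable cycles in $H$.

\begin{lemma}\label{lem:tangle}
Let $t$ be a positive integer. Suppose that $\tau(G)>3t\nu(G)^2$, and that no proper subgraph of $G$ satisfies this inequality. Then $\tau(G)>3t$, and the separations $(A,B)$ of order less than $t$ for which $G[A]$ has no allowable cycle form a tangle of order $t$.
\end{lemma}

\begin{proof}
Write $\nu:=\nu(G)$. Since $\tau(G)>0$, we have $\nu\ge1$, and so $\tau(G)>3t$.

Suppose that $(A,B)$ has order less than $t$ and that both $G[A]$ and $G[B]$ contain an allowable cycle. Then $a:=\nu(G-A)$ and $b:=\nu(G-B)$ satisfy $a,b\le\nu-1$ and $a+b\le\nu$. Hence $a^2+b^2\le\nu^2-1$, and
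\[
\tau(G)\le\abs{A\cap B}+\tau(G-A)+\tau(G-B)<t+3t(\nu^2-1),
\]
a contradiction. This proves (T1).

Given three separations $(A_i,B_i)$ as in the statement, some allowable cycle avoids all three sets $A_i\cap B_i$. It lies in no $G[A_i]$, so it is disjoint from every $A_i$. This proves (T2).
\end{proof}

\section{Basic lemmas on closed sets}\label{sec:closed}

We first check that the forbidden set of Theorem~\ref{thm:main} has bounded height. For a fixed $F\subseteq\Gamma$, the closed sets are exactly the sets
\[
S^*:=\{y\in\Gamma: y+S\subseteq F\}\qquad(S\subseteq\Gamma).
\]

\begin{lemma}\label{lem:product}
Let $\Gamma=\prod_{i\in[m]}\Gamma_i$, and let $\Omega_i\subseteq\Gamma_i$ have size at most $\omega$ for each $i\in[m]$. Then $F:=\{y\in\Gamma: y_i\in\Omega_i\text{ for some }i\}$ has height at most $(\omega+1)^m$.
\end{lemma}

\begin{proof}
Choose injective maps $\varphi_i$, not necessarily homomorphisms, from the sets $\Gamma_i$ into a sufficiently large field. Let $L$ be the vector space of functions on $\Gamma$ spanned by the $(\omega+1)^m$ functions $y\mapsto\prod_i\varphi_i(y_i)^{e_i}$ with $0\le e_i\le\omega$. For $s\in\Gamma$, the function
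\[
p_s(y):=\prod_{i\in[m]}\ \prod_{a\in\Omega_i}\bigl(\varphi_i(y_i)-\varphi_i(a-s_i)\bigr)
\]
lies in $L$, and it vanishes exactly when $y+s\in F$. Thus, if $C\supsetneq S^*$, then some $p_s$ with $s\in S$ vanishes on $S^*$ but not on all of $C$. So along a strictly decreasing chain of closed sets, the subspaces of $L$ that vanish on them strictly increase.
\end{proof}

From now on, $F\subseteq\Gamma$ has height at most $N$. The \emph{rank} $\rk S$ of a set $S\subseteq\Gamma$ is the largest $r$ for which there are closed sets $C_0\supsetneq\dots\supsetneq C_r=S^*$. Thus $0\le\rk S\le N$. For a closed set $C$, let $\Stab C$ be the subgroup $\{g\in\Gamma: C+g=C\}$.

\begin{lemma}\label{lem:rank}
Let $S,T\subseteq\Gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T$ contains a translate of $S$, then $\rk S\le\rk T$.
\item If $0\in T$ and $\rk(S+T)\le\rk S$, then $(S+T)^*=S^*$ and $T\subseteq\Stab S^*$.
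\item If $0\in S$ and $0\in S^*$, then $\Stab S^*\subseteq F$.
\item If $\Lambda=\Stab S^*$, then the subset $S^*/\Lambda$ of $\Gamma/\Lambda$ has height at most $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translations permute the closed sets and $(S+g)^*=S^*-g$, so $\rk(S+g)=\rk S$. If $S\subseteq T$, then $T^*\subseteq S^*$, so $\rk S\le\rk T$, with equality only if $S^*=T^*$. This gives (i). In the situation of (ii), each $g\in T$ satisfies $S+g\subseteq S+T$, and so $S^*-g=(S+T)^*$. Comparing this with the case $g=0$ gives (ii). In (iii) we have $\Stab S^*\subseteq S^*\subseteq F$. For (iv), the preimage in $\Gamma$ of an intersection of translates of $S^*/\Lambda$ is an intersection of translates of $S^*$, and hence is closed.
\end{proof}

\begin{lemma}\label{lem:generators}
If $S\subseteq\Gamma$ and $\gen S\not\subseteq F$, then $\gen{S'}\not\subseteq F$ for some $S'\subseteq S$ with $\abs{S'}\le N$.
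\end{lemma}

\begin{proof}
Take a maximal set $S'\subseteq S$ with $\abs{S'}\le\rk\gen{S'}$, and put $H:=\gen{S'}$. Then $\abs{S'}\le N$. By maximality, $\rk(H+\gen s)\le\rk H$ for all $s\in S$, so $\gen S\subseteq\Stab H^*$ by Lemma~\ref{lem:rank}(ii). If $H\subseteq F$, then $0\in H^*$, and Lemma~\ref{lem:rank}(iii) gives $\gen S\subseteq F$, a contradiction.
\end{proof}

\section{Packing linkages}\label{sec:linkages}

Throughout this section, $G$ has a $\Gamma$-labelling $\gamma$ and $A\subseteq V(G)$. An \emph{$A$-linkage} is a set of disjoint $A$-paths, and its \emph{value} is the sum of their values. Linkages are \emph{disjoint} if their unions are; in particular, a family of disjoint linkages may contain the empty linkage repeatedly. Our aim is the following duality.

\begin{lemma}\label{lem:linkages}
For every positive integer $k$, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
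\item There are $k$ disjoint $A$-linkages with values outside $F$.
\item There are a set $X$ of at most $50(6^Nk)^4$ vertices and a subgroup $\Lambda$ of $\Gamma$ with $\Lambda\subseteq F$ such that every $A$-path in $G-X$ has value in $\Lambda$.
\end{enumerate}
\end{lemma}

We begin with three rerouting lemmas, in which $F$ plays no role.

\begin{lemma}\label{lem:tripod}
Let $O$ be a cycle, and let $L_1,L_2,L_3$ be disjoint $(V(O),A)$-paths. For $i<j$, let $P_{ij}$ and $P'_{ij}$ be the two paths in $O\cup L_i\cup L_j$ between the last vertices of $L_i$ and $L_j$, where $P_{ij}$ is the one that meets the third path. Then
\[
\gamma(O)=\sum_{i<j}\bigl(\gamma(P_{ij})-\gamma(P'_{ij})\bigr).
\]
\end{lemma}

\begin{proof}
The edges of $L_1$, $L_2$, $L_3$ cancel. Each edge of $O$ lies in two of the paths $P_{ij}$ and in one of the paths $P'_{ij}$.
\end{proof}

\begin{lemma}\label{lem:reroute}
Let $\cH$ be a set of disjoint connected subgraphs of $G$, each containing a vertex of $A$. If there are $s$ disjoint non-zero $A$-paths, then they can be chosen so that at most $s$ members of $\cH$ meet them without containing one of their ends. In particular, they then meet at most $3s$ members of $\cH$.
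\end{lemma}

\begin{proof}
Choose a set $\cQ$ of $s$ disjoint non-zero $A$-paths with as few edges outside $\bigcup\cH$ as possible. In each member of $\cH$ that meets $\bigcup\cQ$ but contains no end of a path in $\cQ$, take a shortest path from $A$ to $\bigcup\cQ$. It starts outside $\bigcup\cQ$ and ends at an internal vertex of a path in $\cQ$.

If there are more than $s$ such members, then two of these paths, say $L_1\subseteq H_1$ and $L_2\subseteq H_2$, end on the same $Q\in\cQ$. Their ends cut $Q$ into consecutive subpaths $Q_1,Q_2,Q_3$, where we may assume that $L_1$ ends between $Q_1$ and $Q_2$. Now
\[
\gamma(Q)=\gamma(Q_1\cup Q_2\cup L_2)+\gamma(L_1\cup Q_2\cup Q_3)-\gamma(L_1\cup Q_2\cup L_2),
\]
so one of the three $A$-paths on the right is non-zero. It avoids the other paths of $\cQ$, and it omits $Q_1$ or $Q_3$. But $Q_1$ has an edge with exactly one end in $H_1$, and $Q_3$ has an edge with exactly one end in $H_2$. These edges lie outside $\bigcup\cH$, so replacing $Q$ by the new path contradicts the choice of $\cQ$.
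\end{proof}

\begin{lemma}\label{lem:fan}
If all $A$-paths are zero, and there is a $3$-fan of zero paths from a vertex $v\notin A$ to $A$, then all $(A\cup\{v\})$-paths are zero.
\end{lemma}

\begin{proof}
Suppose not, and let $L_1,L_2,L_3$ be the paths of the fan. Apply Lemma~\ref{lem:reroute} to $A\cup\{v\}$ with $s=1$ and $\cH=\{L_1-v,L_2-v,L_3-v\}$. The resulting non-zero path $P$ is not an $A$-path, so one of its ends is $v$. Hence $P$ meets at most two members of $\cH$. If it misses $L_i-v$, then $P\cup L_i$ is a non-zero $A$-path, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linkages}]
For an $A$-linkage $\cP$, let $\Sigma(\cP)$ be the set of values of the subsets of $\cP$, and call $\rk\Sigma(\cP)$ the \emph{rank} of $\cP$. Note that $0\in\Sigma(\cP)$, and that $\Sigma(\cP\cup\cP')=\Sigma(\cP)+\Sigma(\cP')$ for disjoint linkages.

Let $r\in\{0,\dots,N\}$ be largest such that there are $6^{N+1-r}k$ disjoint $A$-linkages of rank at least $r$. Empty linkages show that $r$ exists. With $s:=6^{N-r}k$, we have $6s$ such linkages, while
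\begin{equation}\label{eq:max}
\text{there are no $s$ disjoint $A$-linkages of rank greater than $r$.}
\end{equation}
As long as two of our linkages have a union of rank greater than $r$, discard both. By~\eqref{eq:max} this happens fewer than $s$ times, so at least $4s$ linkages remain. Any two remaining linkages $\cP$ and $\cP'$ have rank $r$ and satisfy $\Sigma(\cP)^*=\Sigma(\cP\cup\cP')^*=\Sigma(\cP')^*$, by Lemma~\ref{lem:rank}(ii). Call this common closed set $C$.

If $0\notin C$, then each remaining linkage has a subset with value outside $F$, and (i) holds. So assume that $0\in C$. Then $\Lambda:=\Stab C$ is contained in $F$ by Lemma~\ref{lem:rank}(iii).

Suppose that there are $s$ disjoint $A$-paths with values outside $\Lambda$. By Lemma~\ref{lem:reroute} modulo $\Lambda$, we may choose them to meet at most $3s$ paths of the remaining linkages. Then they are disjoint from $s$ of these linkages, and we add one new path to each of those. Adding a path $Q$ to $\cP$ replaces $\Sigma(\cP)$ by $\Sigma(\cP)+\{0,\gamma(Q)\}$. Since $\gamma(Q)\notin\Lambda$, this raises the rank by Lemma~\ref{lem:rank}(ii), contradicting~\eqref{eq:max}. Hence there are no such $s$ paths, and Theorem~\ref{thm:wollan} modulo $\Lambda$ gives (ii).
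\end{proof}

\section{Clean squares}\label{sec:clean}

Let $G$ be a graph with a $\Gamma$-labelling $\gamma$, and fix a wall in $G$. The corrections available in a rectangle $U$ form the set
\[
D(U):=\{\gamma(P)-\gamma(R(U)) : P\text{ is a path in $U$ between its corners}\}.
\]
Note that $0\in D(U)$. Let $w\ge5$, let $C\subseteq F$ be closed, and let $\lambda$ be a $(\Gamma/\Lambda)$-labelling of $G$, where $\Lambda:=\Stab C$. We call a square $W$ \emph{$(w,C,\lambda)$-clean} if
\begin{enumerate}[label=(C\arabic*)]
\item $D(Z)^*=C$ for every square $Z$ of order $w$ in $W$,
\item $\lambda(O)=\gamma(O)+\Lambda$ for every cycle $O$ of $G$, and
\item $\lambda(P)=0$ for every path $P$ in $W$ between two nails.
\end{enumerate}

\begin{lemma}\label{lem:clean}
Let $n_0\ge5$ be an integer, and let $n_{r+1}:=4n_r^2$ for $r\ge0$. Every wall of order $n_{N+1}+2$ in $G$ contains a $(w,C,\lambda)$-clean square of order $3w^2$, for some $w\ge n_0$ and some $C$ and $\lambda$.
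\end{lemma}

\begin{proof}
Let $r\ge0$ be least such that some square $U$ of order $n_r$ has $\rk D(U)<r$. Then $1\le r\le N+1$. Put $w:=n_{r-1}$, so that $U$ has order $4w^2$. By the choice of $r$,
\begin{equation}\label{eq:gap}
\rk D(U)\le r-1\le\rk D(Z)\quad\text{for every square $Z$ of order $w$.}
\end{equation}
Inside $U$ and below its top row, choose a square $Y$ of order $3w^2+4$, and a square $Z'$ of order $w$ whose columns lie to the right of those of $Y$. Let $C:=D(Z')^*\subseteq F$ and $\Lambda:=\Stab C$. We show that $W:=(Y^\circ)^\circ$ is as required.

Let $Z$ be any rectangle in $Y$. Using the top row of $U$ and the parts of columns above the corners of $Z$ and $Z'$, join the left corners of $U$ and $Z$, the right corner of $Z$ to the left corner of $Z'$, and the right corners of $Z'$ and $U$. These three paths are disjoint and meet $Z\cup Z'$ only in corners. They extend any corner-to-corner paths of $Z$ and $Z'$ to one of $U$. Hence $D(U)$ contains a translate of $D(Z)+D(Z')$. By~\eqref{eq:gap} and Lemma~\ref{lem:rank}(i) and~(ii),
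\[
(D(Z)+D(Z'))^*=C\qquad\text{and}\qquad D(Z)\subseteq\Lambda.
\]
If $Z$ is a square of order $w$, then the same reasoning with $Z$ and $Z'$ exchanged gives $(D(Z)+D(Z'))^*=D(Z)^*$. This proves (C1).

Taking $Z=Y$, we see that all paths in $Y$ between its corners have the same value modulo $\Lambda$. Let $O$ be a cycle in $Y^\circ$. It has more than two nails, and every column of $Y$ meets $R(Y)$. So Remark~\ref{rem:wall}(b) and Menger's theorem give three disjoint $(V(O),V(R(Y)))$-paths in $Y$. In Lemma~\ref{lem:tripod}, the paths $P_{ij}$ and $P'_{ij}$ extend to the corners of $Y$ by the same two subpaths of $R(Y)$, so their values agree modulo $\Lambda$. Thus $\gamma(O)\in\Lambda$.

We now work modulo $\Lambda$. Each segment $P$ of $W$ lies on two bricks $O_1$ and $O_2$ of $Y^\circ$. If $O_3$ is the third cycle in their union, then $2\gamma(P)=\gamma(O_1)+\gamma(O_2)-\gamma(O_3)=0$. Since all cycles of $W$ are zero as well, every closed walk composed of segments of $W$ has value zero. For a nail $v$ of $W$, let $p(v)$ be the value of a path in $W$ from a fixed nail to $v$, and let $p(v):=0$ for all other vertices of $G$. Then $2p(v)=0$ for all $v$, and every path in $W$ between nails $u$ and $v$ has value $p(u)+p(v)$. Therefore $\lambda(uv):=\gamma(uv)+p(u)+p(v)$ defines a $(\Gamma/\Lambda)$-labelling satisfying (C2) and (C3).
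\end{proof}

\section{From linkages to cycles}\label{sec:cycles}

The next lemma is the only place where cycles have to share vertices.

\begin{lemma}\label{lem:cycles}
Let $W$ be a $(w,C,\lambda)$-clean square in $G$, and let $\Lambda:=\Stab C$. Let $U$ be a rectangle in $W$ with $w$ columns and $2kw$ rows, and let $A$ be its set of pegs. If $G-V(U-A)$ contains $k$ disjoint $A$-linkages with $\lambda$-values outside $C/\Lambda$, then $G$ has a half-integral packing of $k$ cycles with $\gamma$-values outside $F$.
\end{lemma}

\begin{proof}
Let $\cP_1,\dots,\cP_k$ be the linkages. Cut $U$ into $k$ \emph{bands} of $2w$ consecutive rows, and let $Z_j$ be the square formed by the last $w$ rows of the $j$-th band.

Fix $j$, and suppose first that $\cP_j\neq\emptyset$. Extend all ends of its paths down their columns until they reach the first row of the $j$-th band. We now have at most $w/2$ disjoint paths. Their ends lie in one row and in distinct columns, and they meet neither this row nor the part of $U$ below it anywhere else. While there are at least two paths, some two ends that are consecutive along the row belong to different paths. Join these two ends along the row, and extend all other ends down their columns to the next row. This restores the situation with one path fewer. We finish with a single path whose ends lie in a row above $Z_j$. If $\cP_j=\emptyset$, take instead a segment between two columns in the first row of the band.

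Extend the left end of this path along its row to the first column of $U$, extend the right end to the last column, and follow these columns down to the corners of $Z_j$. Adding $R(Z_j)$ gives a cycle $O_j$ with $O_j\cap Z_j=R(Z_j)$. The edges of $O_j$ outside $\cP_j$ split into paths in $W$ between nails, so $\lambda(O_j)$ is the $\lambda$-value of $\cP_j$ by (C3). Hence $\gamma(O_j)\notin C=D(Z_j)^*$ by (C2) and (C1). This says that $R(Z_j)$ can be replaced by a path in $Z_j$ with the same ends so that the resulting cycle $O'_j$ has $\gamma$-value outside $F$.

Let $E_j$ be the union of the paths of $\cP_j$ and the columns of $U$ at their ends. The graphs $E_j$ are disjoint, the bands are disjoint, and $O'_j$ lies in the union of $E_j$ and the $j$-th band. So no vertex lies in three of the cycles. The cycles are distinct, since only $O'_j$ uses an edge of the $j$-th band that lies in no column.
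\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
We may assume that $k\ge1$. Let
\[
x:=50(6^Nk)^4,\qquad q:=3N+3,\qquad n_0:=q(2x+1).
\]
Define $n_{N+1}$ as in Lemma~\ref{lem:clean}, and put $n:=n_{N+1}+2$, $t:=h(n)$, and $f_N(k):=3tk^2$. Call a cycle \emph{allowable} if its $\gamma$-value lies outside $F$.

Suppose that $\nu(G)<k$ and $\tau(G)>f_N(k)$. Replace $G$ by a minimal subgraph with $\tau(G)>3t\nu(G)^2$; we still have $\nu(G)<k$. By Lemma~\ref{lem:tangle} and Theorem~\ref{thm:wall}, we have $\tau(G)>3t$, and $G$ contains a wall $W_0$ of order $n$ with the following property.
\begin{enumerate}[label=($\ast$)]
\item If $(A,B)$ is a separation of order less than $n$ and $G[B]$ contains a row of $W_0$, then $G[A]$ has no allowable cycle.
\end{enumerate}
By Lemma~\ref{lem:clean}, $W_0$ contains a $(w,C,\lambda)$-clean square $W$ of order $3w^2$, where $k\le n_0\le w<n$. Let $\Lambda:=\Stab C$ and $F':=C/\Lambda$. Then $F'$ has height at most $N$ by Lemma~\ref{lem:rank}(iv). As $C\subseteq F$, every allowable cycle has $\lambda$-value outside $F'$. From now on, all values are $\lambda$-values.

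Place rectangles $U_1,\dots,U_{n_0}$, each with $w$ columns, side by side in the last $2kw$ rows of $W$; see Figure~\ref{fig:layout}. At least $w$ rows of $W$ lie above them. Let $A_i$ be the set of pegs of $U_i$, and let $T_i:=U_i-A_i$, which is connected by Remark~\ref{rem:wall}(a). Apply Lemma~\ref{lem:linkages} to $G-V(T_i)$, $A_i$, $\lambda$, and $F'$. Its first outcome would give $\nu(G)\ge k$ by Lemma~\ref{lem:cycles}. So there are a set $X_i\subseteq V(G)\setminus V(T_i)$ with $\abs{X_i}\le x$ and a subgroup $\Lambda_i\subseteq F'$ such that
\begin{equation}\label{eq:stuck}
\text{every $A_i$-path in $G-V(T_i)-X_i$ has value in $\Lambda_i$.}
\end{equation}

Join $i,j\in[n_0]$ by an edge if $X_i$ meets $T_j$ or $X_j$ meets $T_i$. This graph has at most $xn_0$ edges, so by Tur\'an's theorem it has an independent set $I$ of size $n_0/(2x+1)=q$. The set $X:=\bigcup_{i\in I}X_i$ is then disjoint from $T_j$ for all $j\in I$, and $\abs X+2<w$.

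For $j\in I$, let $v_j$ be a nail in the interior of the square formed by the last $w$ rows of $U_j$, and let $M:=\{v_j:j\in I\}$. This square lies in $T_j$, and one of the $w$ columns of $W_0$ through it avoids any given set of $\abs X+2$ vertices. So Remark~\ref{rem:wall}(b) yields the following.
\begin{enumerate}[label=($\ast\ast$)]
\item If $j\in I$ and $S$ is a set of at most two vertices other than $v_j$, then $T_j-S$ contains a path from $v_j$ to a column of $W_0$ that avoids $X\cup S$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw (0,0) rectangle (14,5.6);
\foreach \a in {0,3,6,9}{
  \draw[fill=gray!15] (\a+0.2,0.1) rectangle (\a+2.8,3.4);
  \foreach \b in {0.5,1.0,1.5,2.0,2.5}{\fill (\a+\b,3.4) circle (2.2pt);}
}
\draw[very thick] (1.0,1.0) -- (2.0,1.0) -- (2.0,4.6) -- (7.5,4.6) -- (7.5,3.4);
\fill (1.0,1.0) circle (3.2pt);
\node[below] at (1.0,1.0) {$v_j$};
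\node at (1.0,2.4) {$T_j$};
\node at (7.5,1.7) {$T_i$};
\node at (8.4,4.0) {$A_i$};
\node at (13,1.7) {$\cdots$};
\node at (13.2,4.9) {$W$};
\end{tikzpicture}
\caption{The rectangles in $W$, and the route from $v_j$ to $A_i$ used in Claim~\ref{clm:avoid}.}
\label{fig:layout}
\end{figure}

Call an $M$-path in $G-X$ \emph{local} if it meets at most three of the graphs $T_j$ with $j\in I$.

\begin{claim}\label{clm:local}
The subgroup $H$ generated by the values of the local paths is not contained in $F'$.
\end{claim}

\begin{proof}
Every $M$-path in $G-X$ has value in $H$. Otherwise Lemma~\ref{lem:reroute}, applied in $G-X$ modulo $H$ with $s=1$ and $\cH=\{T_j:j\in I\}$, would give a local path with value outside $H$.

Since $\tau(G)>3t>\abs X$, there is an allowable cycle $O$ in $G-X$. Suppose that $G-X$ has no three disjoint $(V(O),M)$-paths. By Menger's theorem, $G$ has a separation $(A,B)$ with $V(O)\subseteq A$, $M\subseteq B$, and $A\cap B=X\cup S$, where $\abs S\le2$. Some $v_j$ lies outside $S$, and hence in $B\setminus A$. By ($\ast\ast$), a column of $W_0$ lies in $B\setminus A$, and therefore so does every row that avoids $X\cup S$. Such a row exists, and this contradicts ($\ast$).

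So the three paths exist. Each of the six paths in Lemma~\ref{lem:tripod} has both ends in $M$, and thus splits into $M$-paths of $G-X$. It follows that $\lambda(O)\in H$, while $\lambda(O)\notin F'$.
\end{proof}

\begin{claim}\label{clm:avoid}
For $i\in I$, every $M$-path in $G':=G-X-V(T_i)$ has value in $\Lambda_i$.
\end{claim}

\begin{proof}
Let $j\in I\setminus\{i\}$, and let $S$ be a set of at most two vertices other than $v_j$. As $\abs{X\cup S}<w$, the set $X\cup S$ misses one of the first $w$ rows of $W$ and one of the columns of $W$ through $U_i$. Follow the path from ($\ast\ast$) to its column, go up to this row, along it to the column through $U_i$, and down to the peg. This joins $v_j$ to $A_i\setminus X$ in $(W\cap G')-S$. By Menger's theorem, $W\cap G'$ contains a $3$-fan from $v_j$ to $A_i\setminus X$.

Work in $G'$ modulo $\Lambda_i$, and start with $A:=A_i\setminus X$. By~\eqref{eq:stuck}, all $A$-paths are zero. Now add the vertices $v_j$ with $j\neq i$ to $A$ one at a time. When $v_j$ is added, cut each path of its fan at the first vertex in the current set $A$. This gives a $3$-fan of paths in $W$ between nails, and these are zero by (C3). So Lemma~\ref{lem:fan} shows that all $A$-paths are still zero. In the end $A$ contains $M\cap V(G')$, and so every $M$-path in $G'$ splits into zero $A$-paths.
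\end{proof}

By Claim~\ref{clm:local} and Lemma~\ref{lem:generators}, there are at most $N$ local paths whose values generate a subgroup not contained in $F'$. Since $\abs I>3N$, they all avoid $T_i$ for some $i\in I$. By Claim~\ref{clm:avoid}, their values lie in the subgroup $\Lambda_i\subseteq F'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Label each edge $e$ by $(\gamma_1(e),\dots,\gamma_m(e))\in\prod_{i\in[m]}\Gamma_i$, and take $F$ as in Lemma~\ref{lem:product}. Then $\mathcal O$ is the set of cycles with value outside $F$. By Theorem~\ref{thm:height}, we may take $f_{m,\omega}:=f_N$ with $N=(\omega+1)^m$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof gives $f_N(k)=3k^2h(n)$, where $n=O(k^{2^{N+3}})$ for fixed $N$. Hence a polynomial bound in Theorem~\ref{thm:wall} makes $f_{m,\omega}$ polynomial in $k$ for fixed $m$ and $\omega$. For the polynomial grid theorem see Chekuri and Chuzhoy~\cite{CC}, and for the passage from tangles to walls see Kawarabayashi, Thomas, and Wollan~\cite[Section~14]{KTW}.

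Theorem~\ref{thm:height} also applies to forbidden sets that are not finite unions of cosets. For example, let $F\subseteq\mathbb Z^d$ be the zero set of a real polynomial $p$ of degree at most $\delta$. All translates of $p$ lie in a space of dimension $\binom{d+\delta}{d}$, so the argument of Lemma~\ref{lem:product} bounds the height of $F$ by this number.

Our lemmas on rank use commutativity, and we have not addressed the directed labellings considered in~\cite{HJW} and~\cite[Question~2]{GHKKO}. The notion of height suggests the following variant of that question.

\begin{question}
Does Theorem~\ref{thm:height} hold for directed labellings by an arbitrary group, if $F$ is closed under inversion and conjugation and the height is defined using left translates?
\end{question}

\end{document}
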